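\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[left=2.5cm,top=3cm,right=3cm]{geometry}
\usepackage[lined,boxed]{algorithm2e}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
{\theoremstyle{definition}\newtheorem{examp}{Example}}
\newcommand\CFG{{\rm L(CFG)}}
\newcommand\ASM{{\rm L(ASM)}}
\newcommand\ACFG{{\rm L(ACFG)}}
\newcommand\ECFG{{\rm L(ECFG)}}
\newcommand\Ot{\widetilde O}
\newcommand\UU{\mathfrak U}
\newcommand\LL{\mathfrak L}
\newcommand\EE{\mathcal E}

\begin{document}
\title{Lattices generated by Chip Firing Games:\\ faster recognition and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pham and Phan characterized the upper locally distributive lattices generated by Chip Firing Games and recognized them in time $\Ot(N^2n^{6.5})$, where $N$ is the number of elements and $n$ the number of meet-irreducibles. We recognize them in expected time $\Ot(Nn^3+n^8)$, and deterministically in time $Nn^{O(1)}$. When the lattice is given only by its irreducibles, the problem is coNP-complete, and linear dependence on $N$ is attainable and optimal under the Strong Exponential Time Hypothesis. We also show that every system of linear inequalities reduces to the recognition of a lattice of cubic size, so that recognition from the Hasse diagram is P-complete. Similar results hold for undirected and acyclic graphs. Finally we answer the questions of Pham and Phan on Eulerian graphs and on games with a given support graph.\\
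\textit{\textbf{Keywords.}} Abelian Sandpile model, antimatroid, Chip Firing Game, computational complexity, linear programming, ULD lattice
\end{abstract}

\section{Introduction}
The Chip Firing Game (CFG) is a discrete dynamical model introduced by Bj\"orner, Lov\'asz and Shor \cite{BLS91,BL92}. It is played on a directed multi-graph $G$, the \emph{support graph}. A \emph{configuration} gives each vertex a non-negative number of chips. A vertex other than a sink is \emph{firable} when it holds at least as many chips as its out-degree, and \emph{firing} it sends one chip along each outgoing edge. If the game started at $c_0$ terminates, then the reachable configurations, ordered by reachability, form an upper locally distributive (ULD) lattice \cite{LP01}. We say that the game \emph{generates} this lattice. The game is \emph{simple} if no vertex fires twice.

Let $\CFG$ be the class of lattices generated by CFGs. Magnien, Phan and Vuillon \cite{MPV01} showed that it lies strictly between the classes of distributive and ULD lattices. Magnien \cite{Mag03} showed that games on undirected graphs with a sink (Abelian Sandpile models, ASMs) give a strictly smaller class $\ASM$. Games on directed acyclic graphs give a third class $\ACFG$.

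Pham and Phan \cite{PP13} characterized these three classes by systems of linear inequalities. For a ULD lattice with $N$ elements and $n$ meet-irreducibles, their algorithms take time $\Ot(N^2n^{6.5})$ for $\CFG$ and $\Ot(N^2n^{13})$ for $\ASM$, where $\Ot$ hides powers of the logarithm of the parameters. We know of no later improvement. They left open the position of the class $\ECFG$ given by Eulerian graphs, whether simple games suffice on such graphs, and the problem of deciding whether a lattice is generated on a given graph.

The height of the lattice is $n$, whereas $N$ can be as large as $2^n$. Our first goal is therefore to find the correct dependence on $N$. We show that the criterion has only $O(N\log N)$ inequalities in total. Combining this count with known methods for linear programs with many constraints, we obtain expected times
$$\Ot(Nn^3+n^8)\ \text{ for }\CFG\text{ and }\ACFG,\qquad \Ot(Nn^5+n^{14})\ \text{ for }\ASM,$$
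and deterministic time $Nn^{O(1)}$ for all three classes (Theorem \ref{algo}). Since $n<N$, the expected times improve on the bounds of \cite{PP13} by a factor of at least $N^{1/2-o(1)}$, whatever the value of $n$.

There are two natural ways to ask for more. The first is to replace linear programming by a simpler test. We prove that the criterion contains all of linear programming: a system of inequalities with $\sigma$ bits reduces to the recognition of a lattice with $O(\sigma^3)$ elements (Theorem \ref{universal}). Hence recognition is P-complete. The same construction shows that no finite list of forbidden sublattices describes any of the three classes.

The second is to avoid listing the lattice. A lattice is determined by the order relation between its set $J$ of join-irreducibles and its set of meet-irreducibles, and $|J|$ may be exponentially smaller than $N$. From this input we solve the problem in time $N|J|^{O(1)}$. We prove that it is coNP-complete, and that time $N^{1-\varepsilon}|J|^{O(1)}$ would refute the Strong Exponential Time Hypothesis (Theorem \ref{table}). The proof extends a construction of Babin \cite{Bab26}, who showed that comparing two representations of a closure system is coNP-complete.

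Section \ref{prelim} fixes notation and recalls the criterion of \cite{PP13}. Section \ref{secalgo} presents the algorithm, and Sections \ref{seclp} and \ref{sectable} prove the two hardness results. In Section \ref{secgraph} we show that $\ECFG=\CFG$, with simple games, and that the problem with a given support graph is NP-complete even for chains. We conclude with the questions that remain.

\section{Preliminary definitions and previous results}\label{prelim}
\subsection{\small\textit{Notations and definitions}}
We write $A+x$ for $A\cup\{x\}$, and logarithms are in base $2$. Running times refer to a random access machine with words of logarithmic length, so arithmetic on long integers is charged for. Edge multiplicities and numbers of chips are written in binary. A \emph{sink} is a vertex with no edge to another vertex. We regard an ASM as a CFG with one sink in which the edges between the other vertices are symmetric.

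An \emph{antimatroid} on a finite set $E$ is a family of subsets that contains $\emptyset$ and $E$, is closed under union, and is such that every non-empty member remains a member after the removal of a suitable element. Let $L$ be a ULD lattice with $N\geq2$ elements, let $M$ and $J$ be its sets of meet- and join-irreducibles, and put $n=|M|$. The map
$$x\mapsto\{m\in M:x\not\leq m\}$$
is an isomorphism from $L$ to an antimatroid on $M$. Conversely, every antimatroid is a ULD lattice and arises in this way, up to the names of its ground elements \cite{Ede80,KLS91}. \emph{We always identify $L$ with this antimatroid.} Joins are then unions, and an upper cover adds exactly one element. The join-irreducibles are the sets that are minimal among the members containing some given $m\in M$. In particular $\log N\leq n\leq|J|<N$. The \emph{table} of $L$ is the list of its join-irreducibles, written as subsets of $M$.

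Let $A\in L$ and $m\in M\setminus A$. We say that $m$ is \emph{enabled} at $A$ if $A+m\in L$, and \emph{blocked} at $A$ otherwise. Let $\Gamma(A)$ be the set of elements enabled at $A$. Closure under union gives
\begin{equation}\label{mono}
m\in\Gamma(A),\quad A\subseteq B\in L,\quad m\notin B\quad\Longrightarrow\quad m\in\Gamma(B).
\end{equation}
Let $\UU_m$ consist of the minimal members at which $m$ is enabled, and $\LL_m$ of the maximal members at which it is blocked. The join-irreducibles are exactly the sets $A+m$ with $A\in\UU_m$, and each occurs once.

A \emph{weighting} of $L$ is a family of non-negative numbers $e_{x,m}$ and $w_m$, for $x\neq m$ in $M$, such that for all $A\in L$ and $m\notin A$,
$$m\in\Gamma(A)\iff e_m(A)\geq w_m,\qquad\text{where } e_m(A)=\sum_{x\in A}e_{x,m}.$$
It is \emph{acyclic} if $M$ can be linearly ordered so that $e_{x,m}>0$ only when $x$ precedes $m$.

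\subsection{\small\textit{Previous results}}
In a terminating game, the number of times each vertex fires on the way to a configuration $c$ depends only on $c$. Moreover $c\leq c'$ if and only if none of these numbers is larger for $c$ than for $c'$ \cite{LP01}.

For $m\in M$, let $\EE(m)$ be the following system in non-negative unknowns:
$$e_m(A)\geq w_m\quad(A\in\UU_m),\qquad e_m(A)\leq w_m-1\quad(A\in\LL_m).$$
Let $\Omega$ be the union of these systems, with $e_{x,m}$ and $e_{m,x}$ identified. These are the systems of \cite{PP13}, except that we keep unused unknowns and treat the trivial case $\UU_m=\{\emptyset\}$ like the others. Neither change affects solvability. A solvable system has a rational solution, and clearing denominators gives an integral one. By \eqref{mono}, solutions of all the $\EE(m)$ form a weighting, and a suitable multiple of a weighting solves all the $\EE(m)$. Let $\mathcal G$ be the directed graph on $M$ with an edge $(x,m)$ whenever $x$ lies in a member of $\UU_m$.

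\begin{theo}[Pham and Phan \cite{PP13}]\label{pp}
Let $L$ be a ULD lattice.
\begin{enumerate}
\item $L\in\CFG$ if and only if $\EE(m)$ is solvable for every $m\in M$.
\item $L\in\ASM$ if and only if $\Omega$ is solvable.
\item $L\in\ACFG$ if and only if $L\in\CFG$ and $\mathcal G$ is acyclic.
\end{enumerate}
Furthermore $\ACFG\subsetneq\ASM\subsetneq\CFG$, the last inclusion being strict by \cite{Mag03}.
\end{theo}

We recall their construction of a game, in a slightly simplified form.

\begin{lem}[Pham and Phan \cite{PP13}]\label{game}
Let $(e,w)$ be an integral weighting of $L$. Let $G$ have vertex set $M+s$, with $e_{x,m}$ edges from $x$ to $m$ and $1+w_m+\sum_xe_{x,m}$ edges from $m$ to the sink $s$. Put $c_0(m)=\deg^+(m)-w_m$ and $c_0(s)=0$. This game is simple and generates $L$. It is an ASM if $e$ is symmetric, and $G$ is acyclic if the weighting is acyclic.
\end{lem}
\begin{proof}
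Until some vertex fires twice, a vertex $m$ that has fired holds at most $\deg^-(m)<\deg^+(m)$ chips. Hence the game is simple. After the set $A$ has fired, a vertex $m\notin A$ is firable exactly when $e_m(A)\geq w_m$. By induction on $|A|$, the sets that can be fired are the members of $L$. The last two assertions are clear.
\end{proof}

\section{A faster recognition algorithm}\label{secalgo}
Each of the $n$ systems $\EE(m)$ has at most $N$ inequalities. Together they are much smaller than this suggests.

\begin{lem}\label{count}
The systems $\EE(m)$, $m\in M$, contain at most $N(1+\log N)$ inequalities in total, apart from the sign conditions. They can be computed from the Hasse diagram in time $\Ot(Nn)$.
\end{lem}
\begin{proof}
The union of $A\in L$ with any subset of $\Gamma(A)$ is in $L$. Hence $|\Gamma(A)|\leq\log N$, and the Hasse diagram has at most $N\log N$ edges. By \eqref{mono},
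\begin{itemize}
\item $A\in\UU_m$ if and only if $m\in\Gamma(A)$ and $m\notin\Gamma(B)$ for every lower cover $B$ of $A$;
\item $A\in\LL_m$ if and only if $A\neq M$, $m\notin\Gamma(A)$, and $m\in\Gamma(B)$ for every upper cover $B$ of $A$.
\end{itemize}
Fixing one upper cover of $A$, we see that $A$ lies in $\LL_m$ for at most $\log N$ values of $m$. Since $\sum_m|\UU_m|=|J|<N$, the bound follows.

The meet-irreducibles are the vertices with one upper cover. One pass from the top of the diagram gives the set of meet-irreducibles above each vertex, at cost $O(n)$ per edge. This yields the sets $A$ and $\Gamma(A)$. The two tests above then require one comparison of lists of length at most $\log N$ for each edge.
\end{proof}

We use three results on linear programs in $d$ unknowns.
\begin{itemize}
\item The ellipsoid method finds a point of a rational polyhedron, or shows that it is empty, from a routine that returns a violated inequality. The number of calls, the length of the queries and the remaining work are polynomial in $d$ and in the maximal length of one inequality \cite[Section 6.4]{GLS88}.
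\item Suppose that each subsystem of a program with $r$ inequalities is infeasible or has a unique optimum. The iterative algorithm of Clarkson \cite{Cla95,GW96} solves the program in an expected $O(d\log(r+d))$ rounds. Each round draws $O(d^2)$ inequalities according to current multiplicities, solves this subsystem, tests its optimum against all inequalities, and possibly doubles the multiplicities of the violated ones.
\item The algorithm of Vaidya \cite{Vai90} solves a program with $r$ inequalities and integer data using $O\big(((r+d)d^2+(r+d)^{1.5}d)\Lambda\big)$ operations on $O(\Lambda)$-bit numbers. Here $2^\Lambda$ bounds $r+d$, the minors of the constraint matrix, and the entries of the right-hand side and of the objective.
\end{itemize}
The next lemma is a standard combination of these results. See \cite{VWW20} for a similar use of Clarkson's algorithm in the bit model.

\begin{lem}\label{solve}
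Consider $r$ inequalities in $d$ non-negative unknowns, with all coefficients and right-hand sides in $\{0,\pm1\}$ and at most $k$ unknowns in each inequality. We can find a rational solution, or show that there is none, in deterministic time $rd^{O(1)}$, and also in expected time $\Ot(rkd^2+d^7)$.
\end{lem}
\begin{proof}
The first bound follows from the ellipsoid method, each call being answered by a scan of all inequalities.

For the second, minimize $c\cdot y$, with $c$ chosen uniformly in $\{1,\dots,2(r+d)^d\}^d$. Keep the sign conditions in every subsystem. A feasible subsystem then has a bounded optimal face. If this face is not a point, then $c$ is orthogonal to a line determined by $d-1$ of the $r+d$ constraints. There are at most $(r+d)^{d-1}$ such lines, and $c$ is orthogonal to a given one with probability at most $1/(2(r+d)^d)$. So with probability at least $1/2$, all optima are unique and Clarkson's algorithm applies.

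By Hadamard's inequality we may take $\Lambda=\Ot(d)$, so Vaidya's algorithm solves each sampled subsystem in time $\Ot(d^6)$. Its optimum is a vertex, whose coordinates can be written with $\Ot(d)$ bits over a common denominator. Testing all inequalities and updating the multiplicities therefore costs $\Ot(rkd)$. The expected number of rounds is $\Ot(d)$. We restart with a new $c$ whenever the time exceeds a fixed multiple of the resulting bound. Every answer is a verified solution or an infeasible subsystem, and so is correct.
\end{proof}

The algorithm for $\CFG$ is as follows.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{The Hasse diagram of a ULD lattice $L$}
\Output{A simple CFG generating $L$, or \textbf{No}}
Compute all the families $\UU_m$ and $\LL_m$ together, by Lemma \ref{count}\;
\For{$m\in M$}{
Solve $\EE(m)$ by Lemma \ref{solve}, and return \textbf{No} if it has no solution\;
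Multiply the solution by its common denominator\;}
Return the game of Lemma \ref{game}\;
\end{algorithm}
\medskip

\begin{theo}\label{algo}
Given the Hasse diagram of a ULD lattice $L$, we can decide whether $L$ belongs to the indicated class, and if so construct a simple game of the corresponding kind that generates $L$,
\begin{enumerate}
\item in expected time $\Ot(Nn^3+n^8)$ for $\CFG$ and $\ACFG$;
\item in expected time $\Ot(Nn^5+n^{14})$ for $\ASM$;
\item in deterministic time $Nn^{O(1)}$ for each of the three classes.
\end{enumerate}
Given only the table of $L$, the same can be done in deterministic time $N|J|^{O(1)}$.
\end{theo}
\begin{proof}
Correctness follows from Theorem \ref{pp} and Lemma \ref{game}. For $\CFG$, apply Lemma \ref{solve} to each $\EE(m)$ with $d=k=n$, and add the costs using Lemma \ref{count}. For $\ACFG$, also test whether $\mathcal G$ is acyclic, and replace $e_{x,m}$ by $0$ whenever $(x,m)$ is not an edge of $\mathcal G$. This does not change $e_m$ on $\UU_m$ and does not increase it on $\LL_m$, so it gives an acyclic weighting. For $\ASM$, apply Lemma \ref{solve} once to $\Omega$, with $r=\Ot(N)$, $d\leq n^2$ and $k=n$. In the deterministic bound, the logarithmic factors are absorbed because $\log N\leq n$.

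Finally, $m\in\Gamma(A)$ if and only if $P\setminus A=\{m\}$ for some $P\in J$. A search starting at $\emptyset$ therefore builds the Hasse diagram from the table in time $N|J|^{O(1)}$.
\end{proof}

\section{Linear programming as a recognition problem}\label{seclp}
Both hardness proofs add one element to an antimatroid. Let $F$ be an antimatroid on $E$, let $U$ be a non-empty upward closed subfamily of $F$, and let $\mu\notin E$. Then
$$F[U]=F\cup\{A+\mu:A\in U\}$$
is an antimatroid. We call $U$ \emph{separable} if $U=\{A\in F:u(A)\geq t\}$ for some real $t$ and some non-negative weights $u$ on $E$, where $u(A)=\sum_{x\in A}u(x)$.

\begin{lem}\label{ext}
Suppose that $F$ has an integral acyclic weighting. If $U$ is separable then $F[U]\in\ACFG$. Otherwise $F[U]\notin\CFG$.
\end{lem}
\begin{proof}
The element $\mu$ is enabled exactly at the members of $U$. So $\EE(\mu)$ is solvable if and only if $U$ is separable, and Theorem \ref{pp} gives the second assertion. Since $U$ is upward closed, an element of $E$ is enabled at a member $A$ of $F[U]$ if and only if it is enabled at $A\setminus\{\mu\}$ in $F$. Hence the weighting of $F$, an integral solution of $\EE(\mu)$, and the values $e_{\mu,x}=0$ form an acyclic weighting of $F[U]$. Lemma \ref{game} applies.
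\end{proof}

\begin{examp}
Let $F$ consist of all subsets of $\{1,2,3,4\}$, and $U$ of those containing $\{1,2\}$ or $\{3,4\}$. For all weights, these two sets have the same total weight as $\{1,3\}$ and $\{2,4\}$, which are not in $U$. Thus $F[U]\notin\CFG$. This is the summability argument of threshold logic \cite{Elg61}.
\end{examp}

In this section $F$ is a product of three chains. It has an acyclic weighting in which each ground element needs one chip from its predecessor in its chain, if it has one. A subset $U$ is separable if and only if there are non-decreasing functions $\varphi_1,\varphi_2,\varphi_3$ of the three coordinates whose sum is non-negative exactly on $U$. Such sets are studied in discrete tomography under the name of additive sets \cite{FLRS91}.

An \emph{elementary system} has positive unknowns: \emph{pairs} $(x_i,x_i')$ and \emph{singles} $z_j$, for $0\leq i,j<v$. Put $\lambda_{i,0}=0$, $\lambda_{i,1}=x_i$ and $\lambda_{i,2}=x_i+x_i'$. The system has $r\geq1$ constraints, attached to distinct positions $(i,j)$. Each has one of the forms below, where $0\leq a<b\leq2$, and has a \emph{pattern} $T\subseteq\{0,1,2\}\times\{0,1\}$.
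$$\begin{array}{c|c}
\text{constraint}&\text{pattern }T\\ \hline
z_j>\lambda_{i,b}-\lambda_{i,a}&\{(\alpha,0):\alpha>b\}\cup\{(\alpha,1):\alpha\geq a\}\\
z_j<\lambda_{i,b}-\lambda_{i,a}&\{(\alpha,0):\alpha\geq b\}\cup\{(\alpha,1):\alpha>a\}\\
\text{void (always true)}&\{0,1,2\}\times\{0,1\}
\end{array}$$
Thus a constraint that is not void compares $z_j$ with $x_i$, $x_i'$ or $x_i+x_i'$. Each pattern is non-empty and upward closed.

\begin{lem}\label{pattern}
For positive values of the unknowns, a constraint holds if and only if $\lambda_{i,\alpha}+\beta z_j$ is larger at every point $(\alpha,\beta)$ of its pattern than at every point outside it.
\end{lem}
\begin{proof}
The void case is trivial. In the other cases, comparing $(a,1)$ with $(b,0)$ gives the constraint. Conversely, suppose that the constraint holds. Points with the same $\beta$ compare correctly, since $\lambda_{i,\alpha}$ increases with $\alpha$.

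For the first form, $(\alpha,1)\in T$ and $(\alpha',0)\notin T$ give
$\lambda_{i,\alpha}+z_j\geq\lambda_{i,a}+z_j>\lambda_{i,b}\geq\lambda_{i,\alpha'}$.
The case $(\alpha,0)\in T$ and $(\alpha',1)\notin T$ would give $\alpha'<a<b<\alpha$, which is impossible.

For the second form, $(\alpha,0)\in T$ and $(\alpha',1)\notin T$ give
$\lambda_{i,\alpha}\geq\lambda_{i,b}>\lambda_{i,a}+z_j\geq\lambda_{i,\alpha'}+z_j$.
If $(\alpha,1)\in T$ and $(\alpha',0)\notin T$, then $\alpha\geq1\geq\alpha'$, so $\lambda_{i,\alpha}+z_j>\lambda_{i,\alpha'}$.
\end{proof}

Give the constraint at $(i,j)$ the \emph{key} $vi+j$. Number the constraints so that their keys are $\kappa_0>\dots>\kappa_{r-1}$, and let $T_l$ be the pattern of constraint $l$. Put
$$F=\{0,\dots,3v-1\}\times\{0,\dots,2v-1\}\times\{0,\dots,r-1\},\qquad h(3i+\alpha,2j+\beta,l)=vi+j-\kappa_l,$$
where $\alpha\in\{0,1,2\}$ and $\beta\in\{0,1\}$. The six points with last coordinate $l$ and $h=0$ form \emph{cell} $l$. Let $U$ consist of the points with $h>0$ and, for each $l$, the points of cell $l$ with $(\alpha,\beta)\in T_l$. Increasing one coordinate by $1$ either increases $h$, or fixes $i,j,l$ and increases $\alpha$ or $\beta$. Hence $U$ is upward closed.

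\begin{lem}\label{grid}
The set $U$ is separable if and only if the elementary system is solvable.
\end{lem}
\begin{proof}
Suppose that $\varphi_1,\varphi_2,\varphi_3$ separate $U$. Put
$$x_i=\varphi_1(3i+1)-\varphi_1(3i),\quad x_i'=\varphi_1(3i+2)-\varphi_1(3i+1),\quad z_j=\varphi_2(2j+1)-\varphi_2(2j).$$
On each cell, the sum of the three functions is a constant plus $\lambda_{i,\alpha}+\beta z_j$. So the strict inequalities of Lemma \ref{pattern} hold. They still hold after adding a small positive number to all unknowns, and we obtain a positive solution.

Conversely, take a solution. By Lemma \ref{pattern}, for each $l$ there is $\theta_l$ such that on cell $l$ the number $\lambda_{i,\alpha}+\beta z_j-\theta_l$ is positive on $T_l$ and negative elsewhere. Put
$$\varphi_1(3i+\alpha)=Rvi+\lambda_{i,\alpha},\qquad\varphi_2(2j+\beta)=Rj+\beta z_j,\qquad\varphi_3(l)=-R\kappa_l-\theta_l.$$
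For large $R$ these functions are increasing, and their sum $Rh+\lambda_{i,\alpha}+\beta z_j-\theta_l$ has the sign of $h$ wherever $h\neq0$. On the cells it has the required sign by the choice of $\theta_l$.
\end{proof}

Now let $Hy\leq c$ be any system with integer data and real unknowns. We may assume that $H$ has no zero row or column. Its \emph{size} $\sigma$ is the sum of $\lceil\log(1+|\xi|)\rceil$ over the entries $\xi$ of $(H\,|\,c)$.

\begin{lem}\label{elementary}
We can construct an elementary system with $v,r=O(\sigma)$ that is solvable if and only if $Hy\leq c$ is solvable.
\end{lem}
\begin{proof}
We first make the usual passage to strict inequalities. Let $\mathbf 1$ be the all-one vector, and consider
\begin{equation}\label{strict}
Hy'-Hy''<tc+\tau\mathbf 1,\qquad 4^\sigma\tau<t,
\end{equation}
in positive unknowns $y',y'',t,\tau$. A solution $y$ of $Hy\leq c$ gives a solution of \eqref{strict} with $y'-y''=y$, $t=1$ and $\tau$ small. If there is no such $y$, then by Farkas' lemma the polyhedron $\{\pi\geq0:\pi H=0,\ \pi c=-1\}$ has a vertex $\pi$. Every minor of $(H\,|\,c)$ has absolute value at most $2^\sigma$. By Cramer's rule, the entries of $\pi$ sum to at most $\sigma2^\sigma\leq4^\sigma$. Multiplying the first part of \eqref{strict} by $\pi$ gives $t<4^\sigma\tau$, so \eqref{strict} has no solution.

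Write each inequality of \eqref{strict} as $P>Q$, where $P$ and $Q$ are non-zero linear forms with non-negative integer coefficients. By repeated doubling, all these forms are evaluated with $O(\sigma)$ additions in total. Represent the unknowns of \eqref{strict} by singles. Each of the following operations uses a new pair $(x,x')$ and produces a new single $z''$:
$$\text{lower copy of }z:\quad z''<x<z;\qquad\qquad\text{lower sum of }z,z':\quad x<z,\quad x'<z',\quad z''<x+x'.$$
Upper copies and sums are obtained by reversing all inequalities. Evaluate $P$ with lower operations and $Q$ with upper operations, obtaining singles $z_P$ and $z_Q$. Then impose $z_P>x>z_Q$, using another new pair. We copy both arguments before each sum or comparison, so no position receives two constraints. Unused unknowns make the numbers of pairs and singles equal.

Any solution of this elementary system satisfies $P>z_P>z_Q>Q$. Conversely, take a solution of \eqref{strict}. In each lower operation, give each new unknown $1-\eta$ times the value of its upper bound. In each upper operation, give it $1+\eta$ times the value of its lower bound. Unused unknowns are set to $1$. As $\eta\to0^+$, we have $z_P\to P$ and $z_Q\to Q$. So for small $\eta$ all the final comparisons can be satisfied.
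\end{proof}

\begin{theo}\label{universal}
From a system of linear inequalities of size $\sigma$ we can construct, in logarithmic space or in time $\Ot(\sigma^3)$, the Hasse diagram of a ULD lattice with $O(\sigma^3)$ elements. This lattice is in $\ACFG$ if the system is solvable, and is not in $\CFG$ otherwise. In particular, recognizing each of $\ACFG$, $\ASM$ and $\CFG$ from the Hasse diagram is P-complete.
\end{theo}
\begin{proof}
Apply Lemmas \ref{elementary}, \ref{grid} and \ref{ext}. The lattice $F[U]$ has at most $12v^2r$ elements, each with at most four upper covers. The construction only scans the bits of the input, sorts the keys and computes with indices, which gives the bounds on space and time. Solvability of linear inequalities is P-hard under logarithmic space reductions \cite{DLR79}, and recognition is in P by Theorem \ref{algo}.
\end{proof}

Consequently, an algorithm running in time $\Ot(N)$ on all lattices would decide arbitrary systems of linear inequalities in time $\Ot(\sigma^3)$. We know of no algorithm that achieves this. The construction also has an unconditional consequence, in the spirit of the results of Taylor and Zwicker \cite{TZ95} on weighted voting games.

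\begin{coro}
For every $k\geq2$ there is a ULD lattice $L\notin\CFG$ such that each sublattice of $L$ with at most $k$ elements is a sublattice of a member of $\ACFG$. Hence none of the three classes is defined, among ULD lattices, by finitely many forbidden sublattices.
\end{coro}
\begin{proof}
The elementary system $z_0<x_0<z_1<\dots<z_{k-1}<x_{k-1}<z_0$ has $2k$ constraints and no solution. So its lattice $L=F[U]$ is not in $\CFG$. Write the elements of $L$ as $(p,0)$ with $p\in F$ and $(p,1)$ with $p\in U$. Joins are coordinatewise. The meet of two elements with first coordinates $p,p'$ is $(p\wedge p',1)$ if both second coordinates are $1$ and $p\wedge p'\in U$. Otherwise it is $(p\wedge p',0)$.

Let $K$ be a sublattice with at most $k$ elements. Some cell contains the first coordinate of no element of $K$. Making the constraint of this cell void gives a solvable system, and thus a lattice $F[U']\in\ACFG$, where $U'\supseteq U$ differs from $U$ only in that cell. For two elements of $K$, the point $p\wedge p'$ is outside the cell, because their meet is in $K$. Therefore joins and meets in $K$ agree with those in $F[U']$.
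\end{proof}

\section{Lattices given by their irreducibles}\label{sectable}
Suppose that $F$ is the family of all subsets of a set. Recognizing $F[U]$ from its table then amounts to recognizing a threshold function from its minimal true points. Peled and Simeone \cite{PS85} solved this problem in polynomial time. We show that their theorem does not extend to all ULD lattices, unless $\mathrm P=\mathrm{NP}$.

Let $g\geq1$, and let $V$ be the union of disjoint \emph{blocks} $V_1,\dots,V_q$ of size $2g$. A set is \emph{light} if it has at most $g$ elements in every block. Let $\mathcal C$ be a family of non-empty subsets of $V_3\cup\dots\cup V_q$, called \emph{clauses}. Suppose that $\mathcal C$ is divided into $p\geq1$ non-empty lists $(C_{j,1},\dots,C_{j,l_j})$, $1\leq j\leq p$, and that the union of each list has at most $a$ elements.

Add to $V$ new elements $y_{j,t}$ for $1\leq t\leq l_j$ and $z_{j,i}$ for $1\leq i\leq q$, and write $z_{j,0}=y_{j,l_j}$. Let $F$ consist of the sets $A$ satisfying
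\begin{align*}
y_{j,t}\in A&\ \Longrightarrow\ A\cap C_{j,t}\neq\emptyset,\text{ and }y_{j,t-1}\in A\text{ if }t>1,\\
z_{j,i}\in A,\ i\geq1&\ \Longrightarrow\ z_{j,i-1}\in A\text{ or }|A\cap V_i|>g.
\end{align*}
Each condition is monotone and refers only to earlier elements, if $V$ comes first, then the $y_{j,t}$ by increasing $t$, and then the $z_{j,i}$ by increasing $i$. Hence $F$ is an antimatroid. It has the following acyclic weighting.
\begin{itemize}
\item The elements of $V$ have threshold $0$.
\item The element $y_{j,t}$ receives $1$ from each element of $C_{j,t}$. If $t=1$, its threshold is $1$. Otherwise it also receives $|C_{j,t}|$ from $y_{j,t-1}$, and its threshold is $|C_{j,t}|+1$.
\item The element $z_{j,i}$ receives $1$ from each element of $V_i$ and $g+1$ from $z_{j,i-1}$. Its threshold is $g+1$.
\end{itemize}
For $B\subseteq V_i$ with $|B|=g+1$, put
$$T(i,B)=B\cup\{z_{j,i'}:1\leq j\leq p,\ i\leq i'\leq q\}\in F,$$
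and let $U$ consist of the members of $F$ that contain some $T(i,B)$.

For $g=1$ and one clause per list, this is the construction of Babin \cite{Bab26}, written in terms of complements. The argument for part 1 below is also his. We add two things. The blocks $V_1,V_2$, which meet no clause, exclude all possible weightings in part 2. The lists and the large blocks keep $N$ small, and allow us to determine the exponent.

\begin{lem}\label{gadget}
The following hold.
\begin{enumerate}
\item If no light set meets every clause, then $F[U]\in\ACFG$.
\item If some light set meets every clause, then $F[U]\notin\CFG$.
\item $|F[U]|\leq2^{(2g+p)q+1}(|\mathcal C|+1)^p$, and the table of $F[U]$ can be computed in time polynomial in $2^a$, $2^g$, $q$ and $|\mathcal C|$.
\end{enumerate}
\end{lem}
\begin{proof}
1. We show that $A\in F$ is in $U$ if and only if it contains every $z_{j,q}$. Then $U$ is separable, and Lemma \ref{ext} applies. The condition is clearly necessary. Suppose that it holds. If $A$ were light, the defining implications would put every $z_{j,i}$ and every $y_{j,t}$ in $A$, and $A$ would meet every clause. So there is a largest $i$ with $|A\cap V_i|>g$. The implications for $q,q-1,\dots,i+1$ show that $A$ contains $z_{j,i'}$ for all $j$ and all $i'\geq i$. Thus $A$ contains some $T(i,B)$.

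2. Let $S\subseteq V_3\cup\dots\cup V_q$ be light and meet every clause. Let $W$ be the set of all new elements. For $i=1,2$, split $V_i$ into halves $H_i$ and $H_i'$. The sets
$$A=S\cup H_1\cup H_2\cup W,\qquad A'=S\cup H_1'\cup H_2'\cup W$$
are in $F$. They are light, so they are not in $U$. For all non-negative weights $u$ and any admissible $B_1,B_2$,
$$u(A)+u(A')\geq u(V_1)+u(V_2)+2u(W)\geq u(T(1,B_1))+u(T(2,B_2)).$$
Hence $U$ is not separable, and Lemma \ref{ext} applies.

3. A member of $F$ contains an initial segment of each sequence $y_{j,1},\dots,y_{j,l_j}$. This gives the bound on $|F[U]|$. Following the implications backwards shows that a minimal member containing a given element has one of the forms
$$\{x\},\quad S\cup\{y_{j,1},\dots,y_{j,t}\},\quad S\cup\{y_{j,1},\dots,y_{j,l_j},z_{j,1},\dots,z_{j,i}\},\quad B\cup\{z_{j,i'},\dots,z_{j,i}\},\quad T(i,B)+\mu.$$
Here $x\in V$, the set $S$ lies in the union of list $j$, and $B$ is a subset of size $g+1$ of the block $V_{i'}$ or $V_i$, respectively. List the sets of these forms that belong to $F[U]$. For each ground element, keep the minimal listed sets that contain it. The result is the table.
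\end{proof}

The Strong Exponential Time Hypothesis (SETH) \cite{IP01} states that for every $\delta>0$ there is $k$ such that satisfiability of $k$-CNF formulas in $v$ variables cannot be decided in time $O(2^{(1-\delta)v})$.

\begin{theo}\label{table}
Let $\mathcal K$ be any of $\ACFG$, $\ASM$ and $\CFG$. Deciding whether a ULD lattice given by its table belongs to $\mathcal K$ is coNP-complete. It can be done in time $N|J|^{O(1)}$. Assuming SETH, it cannot be done in time $N^{1-\varepsilon}|J|^{O(1)}$ for any $\varepsilon>0$.
\end{theo}
\begin{proof}
The upper bound is in Theorem \ref{algo}. For membership in coNP, note that the families $\UU_m$ and the graph $\mathcal G$ can be read from the table. We can also test in polynomial time whether a set $A$ is in $L$, and whether $m$ is blocked at $A$. In that case $e_m(A)\leq w_m-1$ is a consequence of $\EE(m)$. By Helly's theorem, if $\EE(m)$ or $\Omega$ is unsolvable, then so are some $n^2+1$ or fewer of its inequalities, together with the sign conditions. Such a subsystem, or a cycle of $\mathcal G$ in the case of $\ACFG$, is a certificate that can be checked in polynomial time.

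For hardness, take a $3$-CNF formula. Put $g=1$, and let each block $V_i$ with $i\geq3$ consist of the two literals of one variable. Put each clause in its own list, so that $a\leq3$. A light set meeting every clause exists exactly when the formula is satisfiable. By Lemma \ref{gadget}, we obtain in polynomial time the table of a lattice that is in $\mathcal K$ exactly when the formula is unsatisfiable.

Suppose now that an algorithm runs in time $O(N^{1-\varepsilon}|J|^c)$, with $0<\varepsilon<1$. Fix $k$. We choose constants $K$ and $g$ below. Take a $k$-CNF formula in $v$ variables with at least one clause, and with no empty, tautological or repeated clause. We encode groups of variables by halves of blocks, a device used in \cite{Cyg16}. Put $b=\lfloor\log\binom{2g}{g}\rfloor$, so that $b\geq g$ and $b/(2g)\to1$ as $g\to\infty$. Put $q=\lceil v/b\rceil+2$, and assign at most $b$ variables to each of $V_3,\dots,V_q$. For each of these blocks, fix a surjection from its $g$-element subsets to the assignments of its variables.

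Consider a clause of the formula, and let $V_i$, $i\in I$, be the blocks of its variables. For every choice of $g$-element sets $H_i\subseteq V_i$, $i\in I$, whose assignments falsify it, put $\bigcup_{i\in I}(V_i\setminus H_i)$ in $\mathcal C$. A set with exactly $g$ elements in every block misses this union exactly when it meets $V_i$ in $H_i$ for all $i\in I$. Every light subset of $V$ extends to such a set. Hence the formula is satisfiable if and only if a light set meets every member of $\mathcal C$. Moreover $|\mathcal C|=v^{O(1)}$.

Divide the blocks into $K$ parts of at most $\lceil q/K\rceil$ blocks each. Put two members of $\mathcal C$ in the same list when they meet the same parts. Then
$$p\leq2^K,\qquad a\leq2gk\lceil q/K\rceil\leq\frac{2kv}{K}+O(1),\qquad\log N\leq\frac{2g+2^K}{b}\,v+O(\log v).$$
By Lemma \ref{gadget}, building the table and running the algorithm decides the formula in time $2^{\gamma v}v^{O(1)}$, where
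$$\gamma=\frac{c'k}{K}+(1-\varepsilon)\frac{2g+2^K}{b}$$
and $c'$ depends only on $c$. Choose $K$ so that $c'k/K\leq\varepsilon/4$, and then $g$ so that $(2g+2^K)/b\leq1+\varepsilon/4$. Then $\gamma\leq1-\varepsilon/2$. Since $\varepsilon$ does not depend on $k$, this contradicts SETH.
\end{proof}

\section{CFGs on Eulerian graphs and on a given graph}\label{secgraph}
Following \cite{PP13}, a game on an Eulerian graph is obtained from a connected directed multi-graph with $\deg^+=\deg^-$ at every vertex, by choosing a vertex as the sink and deleting its outgoing edges. The class $\ECFG$ generated by these games lies between $\ASM$ and $\CFG$. The questions of \cite{PP13} about it have a short answer.

\begin{theo}
Every lattice in $\CFG$ is generated by a simple game on an Eulerian graph. Hence $\ASM\subsetneq\ECFG=\CFG$, and every terminating game on an Eulerian graph generates the same lattice as a simple one.
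\end{theo}
\begin{proof}
Take the game of Lemma \ref{game}. Each $m\in M$ has an edge to $s$ and satisfies $\deg^+(m)>\deg^-(m)$. Add $\deg^+(m)-\deg^-(m)$ edges from $s$ to $m$. Now every vertex of $M$ has equal in-degree and out-degree, and therefore so does $s$. Choosing $s$ as the sink deletes the added edges and restores the original game.
\end{proof}

We turn to the problem in which the support graph is part of the input.

\begin{theo}
Given a graph $G$ and the Hasse diagram of a ULD lattice $L$, it is NP-complete to decide whether some game on $G$ generates $L$. This remains true when $L$ is a chain and $G$ is an undirected graph with a sink, all of whose multiple edges end at the sink.
\end{theo}
\begin{proof}
In a game generating $L$, no vertex fires more than $n$ times. So each non-sink vertex $u$ starts with fewer than $(n+1)\deg^+(u)$ chips, and we may assume that sinks start empty. Guess the initial configuration and a configuration for each element of $L$. Check that this map is injective and sends the minimum to the initial configuration. Check also that it sends the upper covers of each element onto the results of a single firing. Thus the problem is in NP.

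We reduce from the Hamiltonian path problem \cite{GJ79}. Let $H$ be a connected simple graph with $r\geq2$ vertices, and put $\Delta=r+2$. Add a vertex $a$ adjacent to all vertices of $H$, and a vertex $b$ adjacent only to $a$. Each vertex now has at most $r+1$ neighbors. Add a sink, and edges to it so that $a$ has degree $2\Delta$ and every other non-sink vertex has degree $\Delta$. Call this graph $G$, and let $L$ be the chain of height $2\Delta+r+1$. A terminating game generates $L$ exactly when it lasts $2\Delta+r+1$ steps and only one vertex is firable at each step.

Let $u_1,\dots,u_r$ be a Hamiltonian path of $H$. Put $2\Delta^2$ chips on $b$ and none on $a$. Put $\Delta-d_i$ chips on $u_i$, where $d_i$ is its number of neighbors among $a,u_1,\dots,u_{i-1}$. Then $b$ fires $2\Delta$ times, and $a,u_1,\dots,u_r$ fire in this order, each becoming firable only when its predecessor has finished. Each is left empty and later receives fewer than $\Delta$ chips, and so is $b$. This game generates $L$.

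Conversely, suppose that a game on $G$ generates $L$. It begins with a maximal run of $k$ firings of one vertex $u$. Before the last of these, every non-sink neighbor $u'$ of $u$ holds at least $k-1$ chips and is not firable. Hence $k\leq\deg(u')$.

We claim that the vertices fired after this run form a path starting at a neighbor of $u$. The first of them differs from $u$, so it was not firable before the preceding step. That step gave it at most one chip. Therefore it is adjacent to $u$, holds exactly its degree, and is left empty by its firing. The next vertex is thus different, and the same argument applies at every later step. If some vertex fired twice after the run, take the first repetition. Between the two firings this vertex would receive at most $r+1<\Delta$ chips, which is too few. This proves the claim.

If $u\neq b$, then $u$ has a non-sink neighbor of degree $\Delta$, and the game lasts at most $\Delta+r+2=2\Delta$ steps. So $u=b$ and $k\leq2\Delta$. The path starts at $a$ and has at least $r+1\geq3$ vertices. It cannot contain $b$, since it would then be just $a,b$. Therefore it visits every vertex of $H$, and $H$ has a Hamiltonian path.
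\end{proof}

\section{Conclusion and perspectives}
The classes considered here satisfy
$$\ACFG\subsetneq\ASM\subsetneq\ECFG=\CFG.$$
Each can be recognized in time linear in the number of elements of the lattice, up to a factor polynomial in its height. Recognition is P-complete from the Hasse diagram and coNP-complete from the table. In the second case the exponent $1$ of $N$ is optimal under SETH.

We have not determined the best dependence on $n$, and we do not claim that its exponents in Theorem \ref{algo} are optimal. By comparing $n$ with a small power of $N$, that theorem gives time $O(N^{1+\varepsilon})+n^{O(1)}$ for each fixed $\varepsilon>0$. We do not know whether $\Ot(N)+n^{O(1)}$ is possible. By Theorem \ref{universal}, removing the second term as well would give a nearly cubic algorithm for general systems of linear inequalities. The problem, raised in \cite{PP13}, of describing all classes of graphs on which simple games suffice also remains open.

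\end{document}
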